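\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\mm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Licci monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the licci squarefree monomial ideals of every height over every field: they are the ideals which can be reduced to the unit ideal by repeating one elementary operation on the generators. The main tool is a root system which controls the multigraded deformations of a licci ideal.
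\end{abstract}

\maketitle

\section*{Introduction}

Two ideals of a regular local ring are directly linked if each is the colon of the other into a complete intersection contained in both. An ideal is \emph{licci} if finitely many direct links lead from it to a complete intersection. Licci ideals are Cohen--Macaulay \cite{PS}, but from height three on the converse fails. It is hard to decide whether a given ideal is licci, since neither the number of links nor the regular sequences are prescribed.

For ideals of combinatorial origin one expects a combinatorial answer. Huneke and Ulrich \cite{HU2} found one for monomial ideals of finite colength. Kimura, Terai and Yoshida \cite{KTY} treated the squarefree monomial ideals which are generated in degree two or have deviation two, and Ene, Rinaldo and Terai \cite{ERT} classified the licci binomial edge ideals. Recently, Bhardwaj, Chau and Javadekar \cite{BCJ} settled the cases of bi-Cohen--Macaulay ideals, complementary edge ideals, and path ideals of trees and cycles. We refer to \cite{Bo,Go,HPU,MMM} for other recent work on licci monomial and quadratic ideals. The standard obstruction in this subject is the inequality of \cite[Corollary 5.13]{HU1}: for a homogeneous licci ideal of height $c$, some shift in the last step of the resolution exceeds $c-1$ times the initial degree. This inequality is not sufficient in general.

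These results leave the basic question open. Which monomial ideals are licci?

In this paper we answer it. Suppose that the minimal generators of a squarefree monomial ideal are partitioned into three sets $C$, $A$, $A'$, with $A\ne\emptyset$, and that $x$ is a variable such that
\begin{itemize}
\item $C$ consists of $c-1$ pairwise coprime monomials, none divisible by $x$;
\item $x$ divides every element of $A$;
\item for $g\in A$ and $g'\in A'$, some element of $C$ divides $\lcm(g,g')$.
\end{itemize}
Dividing the elements of $A$ by $x$ is called a \emph{$c$-reduction}. In Theorem~\ref{main} we prove that, for a squarefree monomial ideal $I$ of height $c$ over any field, the following statements are equivalent:
\begin{itemize}
\item[(i)] $I$ is licci.
\item[(ii)] Some sequence of $c$-reductions leads from $I$ to the unit ideal.
\item[(iii)] Every maximal sequence of $c$-reductions of $I$ ends with the unit ideal.
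\end{itemize}
Thus the licci property is decided by a greedy procedure on the generators. In particular, it does not depend on the field, unlike the Cohen--Macaulay property and the glicci property \cite{NR}. Over an infinite field, polarization extends the classification to all monomial ideals (Corollary~\ref{polar}). The closest earlier result is the algorithm of \cite{HU2}. It links by pure powers of the variables, whereas a licci monomial ideal need not contain any monomial regular sequence of length $c$.

The paper is organized as follows. Section~\ref{prelim} contains the facts on linkage that we need and the elementary properties of reductions and separations. In Section~\ref{roots} we show that the degrees of the generators of the normal module of a licci monomial ideal are given by a finite set of roots of a Kac--Moody algebra (Theorem~\ref{rootthm}). The algebra, its representation and the generic ideals used there are due to Guerrieri, Ni and Weyman \cite{GNW1,GNW2}. They proved that these describe all licci ideals of height three, and conjectured the same for every height. We therefore prove directly what we need. In Section~\ref{variables} we attach a root to each variable and study what happens when a variable is inverted. In Section~\ref{classif} we show that one of these roots has level one, which yields a reduction, and we deduce the classification.

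\section{Preliminaries}\label{prelim}

\subsection{Licci ideals}
Let $P$ be a Gorenstein local ring, $J$ a perfect ideal of grade $c$, and $f=f_1,\dots,f_c$ a regular sequence in $J$. By \cite{PS}, the link $J'=(f):J$ is perfect of grade $c$, we have $(f):J'=J$, and $J'/(f)\cong\Ext^c_P(P/J,P)$. Here we admit the unit ideal as a perfect ideal, linked to $(f)$.

Let $P\to Q$ be a local homomorphism such that $JQ$ has grade $c$. Then the minimal free resolution of $J$ is carried to that of $JQ$, and we call $JQ$ a \emph{specialization} of $J$. If $f$ stays regular, the mapping cone shows that $J'Q$ is the link of $JQ$. In particular, if $Q$ is $P$ modulo a regular sequence and $JQ$ is licci, then the links lift and $J$ is licci.

We write $N(J)=\Hom(J,P/J)$ for the normal module. For a licci ideal in a power series ring over $\CC$, the module $J\otimes\omega_{P/J}$ is Cohen--Macaulay \cite{Bu}; see also \cite{He}. As $N(J)$ is its canonical dual, for localized polynomial rings or power series rings $P,Q$ over $\CC$ we get
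\begin{equation}\label{basechange}
N(J)\otimes_PQ\cong N(JQ)\quad\text{whenever $JQ$ is a licci specialization of $J$.}
\end{equation}

Let $S=K[x_1,\dots,x_n]$, with graded maximal ideal $\mm$. A monomial ideal $I\subset S$ is called licci if $I_\mm$ is licci. We identify a monomial with its exponent vector, and a squarefree monomial with its set of variables. The set of minimal generators of $I$ is $G(I)$. If $I$ is Cohen--Macaulay of height $c$, then $B(I)$ is the list of its \emph{last shifts}, that is, of the multidegrees in step $c$ of the minimal resolution of $S/I$. Every last shift is a least common multiple of generators. Every generator divides a last shift, since the dual complex is again a minimal resolution. For a set $U$ of variables, $I^U$ is the ideal obtained by setting these variables equal to $1$.

\begin{Lemma}\label{field}
If a monomial ideal is licci over $K$, then the ideal with the same generators is licci over $\CC$.
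\end{Lemma}

\begin{proof}
If $K$ has characteristic $p$, let $R$ be a Cohen ring of $K$. The links lift to the ideal with the same generators in $R[x_1,\dots,x_n]_{(p,x_1,\dots,x_n)}$. Localize at $(x_1,\dots,x_n)$ and stop the chain at its first unit ideal. This gives a chain over a field of characteristic zero. Such a chain is defined over a finitely generated subfield, which embeds in $\CC$, and colon ideals commute with faithfully flat extensions.
\end{proof}

Links localize. So the lemma also shows that, if $I$ is licci over $\CC$, then $I^U$ is licci or the unit ideal. In particular, we may and will ignore the variables which divide no generator.

\subsection{Reductions}
We keep the definition of a $c$-reduction given in the introduction. A reduction lowers the sum of the degrees of the generators, so every sequence of reductions is finite.

For example, the edge ideal of the pentagon has the $3$-reduction with
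\[
C=\{x_1x_2,\,x_3x_4\},\qquad A=\{x_4x_5,\,x_1x_5\},\qquad A'=\{x_2x_3\},\qquad x=x_5,
\]
which leads to $(x_1,x_4,x_2x_3)$. It has no $3$-reduction with $A'=\emptyset$.

\begin{Lemma}\label{double}
Let $I'$ be obtained from $I$ by a $c$-reduction. Then $I$ is licci of height $c$ if and only if $I'$ is licci of height $c$ or is the unit ideal.
\end{Lemma}

\begin{proof}
Let $R=S_\mm/(C)$. The variable $x$ is regular on $R$, so $IR=(A)\oplus(A')$ and $I'R=(A/x)\oplus(A')$. Hence there is an isomorphism $\varphi\colon I'R\to IR$. If $I'=S$, then $I=(C,x)$. Otherwise, $I$ is Cohen--Macaulay of height $c$ if and only if $I'$ is, because both conditions say that this module is faithful and maximal Cohen--Macaulay. In that case choose a regular element $w\in I'R$. Then $\varphi(w)$ is regular and $(w):I'R=(\varphi(w)):IR$. Thus $I$ and $I'$ are linked to the same ideal.
\end{proof}

\begin{Lemma}\label{shift}
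Let $I$ be a Cohen--Macaulay squarefree monomial ideal of height $c$. Then $I$ has a $c$-reduction if and only if some last shift is a proper multiple of a product of $c-1$ minimal generators.
\end{Lemma}

\begin{proof}
Let $C$ be a set of $c-1$ pairwise coprime generators. Up to a shift by their product, $\Ext^c_S(S/I,S)$ is the quotient of $\Hom(I/(C),S/(C))$ by the submodule generated by the inclusion. A reduction gives a nonzero homomorphism of degree $-x$, and so a last shift divisible by $x\prod_{g\in C}g$.

Conversely, let $w\prod_{g\in C}g$ be a last shift, with $w\ne1$. It is squarefree, so its factors are pairwise coprime. There is a nonzero $\varphi\colon I/(C)\to S/(C)$ of degree $-w$. Let $A$ consist of the generators $g$ with $\varphi(g)\ne0$, and $A'$ of the other generators outside $C$. Then $w$ divides the elements of $A$. Applying $\varphi$ to $\lcm(g,g')$, for $g\in A$ and $g'\in A'$, gives $\lcm(g,g')/w\in(C)$. Any variable $x\in w$ now defines a reduction.
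\end{proof}

\subsection{Separations}
Let $I$ be a squarefree monomial ideal. We say that $I$ is \emph{separated} if $N(I)_{-U}=0$ for $|U|\ge2$ and $N(I)_{-y}$ is spanned by $\partial_y=\partial/\partial y$ for every variable $y$. A \emph{model} of $I$ is a separated ideal $\tilde I$ in a polynomial ring $\tilde S$, together with a map $\pi\colon\tilde S\to S$ which sends the variables to nonconstant monomials and the minimal resolution of $\tilde I$ to that of $I$. For $|U|=1$, the construction below is the separation of variables studied in \cite{ABHL}.

\begin{Lemma}\label{sep}
\emph{(a)} $N(I)_0=0$, and the degrees of the minimal generators of $N(I)$ lie in $\{-1,0,1\}^n$.

\emph{(b)} For every nonempty set $U$ of variables there is a model of $I$ such that $N(I)_{-U}$ is spanned, modulo $\mm N(I)$, by the images of the $\partial_t$ with $\pi(t)=U$.
\end{Lemma}

\begin{proof}
(a) A map $\psi$ of degree $a$ sends each generator $g$ to a scalar multiple of $gx^a$. Hence $\psi=0$ if $a=0$ or if some entry of $a$ is less than $-1$. If $a_y\ge2$, then $\psi/y$ is again a homomorphism, because $I$ is radical.

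(b) A map of degree $-U$ has the form $g\mapsto c_g\,g/U$, where $c_g=0$ unless $U\subset g$. It is well defined if and only if $c_g=c_{g'}$ whenever $U\subset g$ and $\lcm(g,g')/U\notin I$. So $N(I)_{-U}$ has a basis given by the indicator functions of some pairwise disjoint sets of generators $A_1,\dots,A_r$. In the generators belonging to $A_i$, replace $U$ by a new variable $t_i$, and put $\pi(t_i)=U$.

We check that the syzygies of $I$ lift. The syzygy between $g$ and $g'$ lifts if both lie in the same $A_i$, if neither lies in any $A_i$, or if one of them is coprime to $U$. If $g\in A_i$ and $g'\notin A_i$, some generator $g''$ divides $\lcm(g,g')/U$. It is coprime to $U$, and the syzygy is a combination of those for $g,g''$ and for $g'',g'$. Thus the elements $t_i-U$ form a regular sequence modulo the new ideal, and the $\partial_{t_i}$ induce our basis.

Now repeat this construction, with other sets $U$, as long as the ideal is not separated. Each step lowers the sum of the degrees of the generators, or keeps this sum and raises the number of variables. So we reach a model. The last assertion follows from the chain rule.
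\end{proof}

\section{A root system for licci ideals}\label{roots}

From now on, until Theorem~\ref{main}, we assume that $K=\CC$ and $c\ge2$.

Let $E$ be the free abelian group with basis $e_u$, $u\in\mathbb G\sqcup\mathbb B$, where $\mathbb G=\{1,2,\dots\}$ and $\mathbb B=\{1',2',\dots\}$. For $\gamma=\sum\gamma(u)e_u$, let $k(\gamma)$ and $\ell(\gamma)$ be the sums of the coordinates over $\mathbb G$ and over $\mathbb B$. We call $\ell(\gamma)$ the \emph{level} of $\gamma$. Put
\[
(\gamma,\delta)=\sum_u\gamma(u)\delta(u)+c\,\ell(\gamma)\ell(\delta)-k(\gamma)\ell(\delta)-\ell(\gamma)k(\delta),
\qquad L=\{\gamma: k(\gamma)=(c-1)\ell(\gamma)\}.
\]
If $(\gamma,\gamma)=2$, let $s_\gamma(\delta)=\delta-(\gamma,\delta)\gamma$. Let $W$ be the group generated by the transpositions of $\mathbb G$, those of $\mathbb B$, and the reflection in $\alpha_0=e_1+\dots+e_{c-1}+e_{1'}$. The elements of $W\alpha_0\subset L$ are the \emph{roots}. The roots of level zero are the differences $e_u-e_{u'}$ with $u\ne u'$ both in $\mathbb G$ or both in $\mathbb B$. For $\nu\in We_1$ we have $(\nu,\nu)=1$, and we define the set of \emph{inversions} of $\nu$ by
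\[
\Inv(\nu)=\{\gamma\text{ a root}:\ \ell(\gamma)>0\text{ and }(\nu,\gamma)>0\}.
\]

Given a Cohen--Macaulay monomial ideal $I$ of height $c$, we regard $G(I)$ as a subset of $\mathbb G$ and $B(I)$ as a subset of $\mathbb B$. For $\gamma$ supported on $G(I)\cup B(I)$ we put
\[
\deg\gamma=\sum_{b\in B(I)}\gamma(b)\,b-\sum_{g\in G(I)}\gamma(g)\,g\in\ZZ^n,
\]
and we denote by $L_I$ the lattice of such $\gamma$ in $L$.

\begin{Theorem}\label{rootthm}
Let $I$ be a licci monomial ideal of height $c$. There is $\nu\in We_1$ with $\supp\nu=G(I)\cup B(I)$ and $\deg\nu=0$ such that the following hold.
\begin{itemize}
\item[(a)] The degrees of the minimal generators of $N(I)$, counted with multiplicity, are the vectors $-\deg\gamma$ with $\gamma\in\Inv(\nu)$.
\item[(b)] Grade $\CC[X_\gamma:\gamma\in\Inv(\nu)]$ by $L_I$, giving $X_\gamma$ the degree $\gamma$. This ring has a homogeneous perfect ideal $J_\nu$ with generators of degrees $\nu-e_g$, $g\in G(I)$, and last shifts $(c-1)\nu+e_b$, $b\in B(I)$. The ideal $I$ is a specialization of $J_\nu$ under a map which sends each $X_\gamma$ into $S_{\deg\gamma}$.
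\end{itemize}
\end{Theorem}

The vector $\nu$ is the pair of partitions of \cite{GNW2}. The later sections use only this theorem and the property (\ref{positive}) below.

For the proof we need some notation. Fix a large integer $d$, and put $e'_j=e_1+\dots+e_c+e_{j'}$ for $1\le j\le d$. The two lists
\[
e_1,\dots,e_c,e_{c+1},\dots,e_{c+d}\qquad\text{and}\qquad e_1,\dots,e_c,e'_1,\dots,e'_d
\]
are orthonormal, and $(e_{c+i},e'_j)=-1$. Subtracting from each term the preceding one, we obtain the simple roots of a Kac--Moody algebra $\fg$, whose diagram has a central node and arms of lengths $c-2$, $d$, $d$. Its real roots are our roots supported on $1,\dots,c+d,1',\dots,d'$. Let $V$ be the irreducible integrable $\fg$-module with lowest weight $(e_1,-)$; see \cite{Kac}. It is graded by $e_1+L$. For an extremal weight $\nu$, let $v_\nu$ span $V_\nu$. The stabilizer of the line $V_\nu$ in $\fg$ is the sum of the Cartan subalgebra and the $\fg_\delta$ with $(\nu,\delta)\ge0$.

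The weight spaces of the two lists span subspaces $F$ and $F'$ of $V$. They are the standard representations of subalgebras $\mathfrak{sl}(F)$ and $\mathfrak{sl}(F')$ of $\fg$. The symmetry of the diagram exchanges $F$ and $F'$.

Let $H=\CC^d$ be the standard representation of the subalgebra with simple roots $e'_{j+1}-e'_j$. The part of $\fg$ of level one is $\bigwedge^{c-1}F\otimes H$, and it generates the part of positive level. The part of $V$ of level zero is $F$. Therefore:
\begin{equation}\label{positive}
\begin{gathered}
\text{roots of positive level and elements of $We_1$ have nonnegative coordinates,}\\
\text{and }\supp\gamma\subset\supp\nu\text{ for all }\gamma\in\Inv(\nu).
\end{gathered}
\end{equation}
The second assertion follows from the first, applied to $s_\gamma\nu$. If $\nu=we_1$, then $w^{-1}$ makes negative every positive root $\gamma$ of $\fg$ with $(\nu,\gamma)>0$. So these roots are real and finite in number. Choose $0\ne E_\gamma\in\fg_{-\gamma}$ and put
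\[
\xi_\nu(X)=\exp\Big(\sum_{\gamma\in\Inv(\nu)}X_\gamma E_\gamma\Big)v_\nu .
\]

Let $P$ be a complete Gorenstein local $\CC$-algebra with residue field $\CC$ and maximal ideal $\mm$. Let $\hat\fg$ be $\fg$ with the sum of the positive root spaces replaced by their product, and let $\MU$ be the exponential group of this product. Let $\mm\hat\fg$ be the inverse limit of the spaces $\hat\fg\otimes\mm/\mm^j$. A \emph{point of type $\nu$} over $P$ is an element
\[
\xi\in P^\times\cdot\exp(\mm\hat\fg)\,\MU\,v_\nu\ \subset\ \prod_\varepsilon V_\varepsilon\otimes P .
\]
Thus $\nu$ is the least weight which occurs in $\xi$ modulo $\mm$. We denote by $f_i$, $g_j$ and $g'_j$ the coordinates of $\xi$ of weights $e_i$ $(i\le c)$, $e_{c+j}$ and $e'_j$, and we put
\[
J(\xi)=(f,g),\qquad J'(\xi)=(f,g').
\]

\begin{Lemma}\label{points}
Let $\xi$ be a point of type $\nu$.
\begin{itemize}
\item[(a)] The groups $\SL(F)(P)$ and $\SL(F')(P)$ act on the set of points. If $\alpha$ is a simple root with $(\nu,\alpha)>0$, then $s_\alpha\xi$ has type $s_\alpha\nu$.
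\item[(b)] There is a unique expression $\xi=a\exp(Z)\,\xi_\nu(x)$ with $a\in P^\times$, all $x_\gamma\in\mm$, and $Z$ in the product of the $\fg_\delta\otimes P$ with $\ell(\delta)\ge0$ and $(\nu,\delta)<0$. We have $J(\xi)=J(\xi_\nu(x))$.
\item[(c)] The part of $\xi$ of level one consists of $d$ cocycles $q_j\in\bigwedge^cF\otimes P$ of the Koszul complex of $(f,g)$, and $g'_j$ is the coefficient of $e_1\wedge\dots\wedge e_c$ in $q_j$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For a simple root $\alpha$ we have $\MU=\MU^\alpha\exp(\fg_\alpha)$, where $\MU^\alpha$ is normalized by the group $\SL_2$ of $\alpha$. The vector $v_\nu$ is a highest or lowest weight vector for this $\SL_2$, and it is a highest one if $(\nu,\alpha)>0$. This proves the second assertion. By the Bruhat decomposition, it also shows that this $\SL_2$ preserves the set of points. These groups and $\exp(\mm\hat\fg)$ generate a group containing $\SL(F)(P)$ and $\SL(F')(P)$.

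(b) The algebra $\fg$ is the direct sum of the root spaces allowed for $Z$, the lines $\CC E_\gamma$, and the stabilizer of $V_\nu$. Existence and uniqueness follow by successive approximation, first weight by weight modulo $\mm$, and then modulo the powers of $\mm$. The operator $\exp(Z)$ does not lower the level, so it acts on $(f,g)$ by an invertible matrix.

(c) The part of $V$ of level one is a nonzero quotient of $\bigwedge^{c-1}F\otimes H\otimes F$. As $\fg_{\alpha_0}v_{e_1}=0$, it equals $\bigwedge^cF\otimes H$. The vector $\xi\otimes\xi$ lies in the completion of the submodule of $V\otimes V$ generated by $v_{e_1}\otimes v_{e_1}$, with coefficients in $P$. The part of level one of this submodule is a quotient of $\bigwedge^{c-1}F\otimes H\otimes S^2F$, which does not contain $\bigwedge^{c+1}F\otimes H$ by Pieri's rule. Hence $(f,g)\wedge q_j=0$.
\end{proof}

We call $\xi$ \emph{regular} if $f$ is a regular sequence or generates $P$. In that case, taking the coefficient of $e_1\wedge\dots\wedge e_c$ gives the usual isomorphism
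\begin{equation}\label{koszul}
H^c(f,g;P)\cong\big((f):J(\xi)\big)/(f),\qquad [q_j]\mapsto g'_j .
\end{equation}
Suppose that $P$ is a power series ring whose variables have degrees in a lattice $\Gamma$, and that $D$ is a linear map to $\Gamma$ from the lattice with basis $e_1,\dots,e_{c+d},e'_1,\dots,e'_d$. We call $\xi$ \emph{$D$-homogeneous} if its coordinates of weight $\varepsilon$ are homogeneous of degree $D(\varepsilon)$, for all $\varepsilon$.

\begin{Lemma}\label{descent}
Let $\xi$ be a regular point of type $\nu$.
\begin{itemize}
\item[(a)] The ideals $J(\xi)$ and $J'(\xi)$ are perfect and are linked by $f$.
\item[(b)] Every flat deformation of $J(\xi)$ in $P[\epsilon]/(\epsilon^2)$ equals $J(\tilde\xi)$ for some point $\tilde\xi$ lifting $\xi$. The same holds for $J'$.
\item[(c)] Suppose that $P$ is graded as above and that $f,g,g'$ are homogeneous of the degrees prescribed by $D$. Then $D(\nu)=0$, and there is a $D$-homogeneous point with the same $f,g,g'$.
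\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on the height of $\nu-e_1$. If $\nu=e_1$, then $f_1$ is a unit, so (a) and (b) are trivial and $D(\nu)=0$. The homogeneous point is $f_1\exp(Z)v_{e_1}$, where $Z$ is the combination of root vectors of weights $e_i-e_1$ $(i\ge 2)$ and $e'_j-e_1$ whose coefficients are the entries of $f,g,g'$ divided by $f_1$.

Otherwise there is a simple root $\alpha$ with $(\nu,\alpha)>0$. Unless $\alpha$ is $e_{c+1}-e_c$ or $e'_1-e_c$, the point $s_\alpha\xi$ has the same lists $f,g,g'$ up to order and scalars, and induction applies. By symmetry, we may assume that $\alpha=e_{c+1}-e_c$. Then $\nu\notin\{e_1,\dots,e_c\}$, so $f$ is a regular sequence. Adjoin to $P$ a power series variable $u$, of degree $D(\alpha)$ in case (c). Let $\sigma\in\SL(F)(P[[u]])$ be the operation which adds $uf_c$ to $g_1$ and then applies $s_\alpha$. The point $\zeta=\sigma\xi$ has type $s_\alpha\nu$. It is regular, because $f_1,\dots,f_{c-1},g_1+uf_c$ is a regular sequence or generates the unit ideal. Also $J(\zeta)=J(\xi)P[[u]]$.

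(a) By induction and (\ref{koszul}), $J(\zeta)$ is perfect and the cocycles of $\zeta$ generate $H^c$. These properties are invariant under $\sigma$ and descend to $P$. So $J(\xi)$ is perfect and $J'(\xi)=(f):J(\xi)$.

(b) The assertion for $J(\xi)$ follows from that for $J(\zeta)$, by applying $\sigma^{-1}$ and putting $u=0$. Let $\tilde J'$ be a deformation of $J'(\xi)$, and lift $f$ to $\tilde f\subset\tilde J'$. Then $(\tilde f):\tilde J'$ is a deformation of $J(\xi)$, so it equals some $J(\tilde\xi)$. By flatness, the first $c$ coordinates of $\tilde\xi$ differ from $\tilde f$ by elements of $\epsilon J(\xi)$. An element of $\SL(F)$ which is the identity modulo $\epsilon$ makes them equal to $\tilde f$. Then $J'(\tilde\xi)=\tilde J'$ by (a).

(c) By (\ref{koszul}), the classes $[q_j]$ of $\xi$ are homogeneous. Since $\sigma$ is homogeneous, the coordinates $f,g$ of $\zeta$ have the degrees prescribed by $Ds_\alpha$, and so do the coordinates $g'$ of $\zeta$ modulo its ideal $(f)$. Adding multiples of the $f_i$ to the $g'_j$ is an operation in $\SL(F')$ which changes neither $f,g$ nor the type. After such an operation, induction applies to $\zeta$. We get $D(\nu)=Ds_\alpha(s_\alpha\nu)=0$, and a homogeneous point $\zeta^*$ with the same $f,g$ and the same classes $[q_j]$ as $\zeta$. Then $\sigma^{-1}\zeta^*$ is $D$-homogeneous, and its lists $f,g,g'$ agree with those of $\xi$, except that the $g'_j$ may differ by homogeneous elements of $(f)$. We remove the difference by a homogeneous operation and put $u=0$.
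\end{proof}

\begin{proof}[Proof of Theorem~\ref{rootthm}]
We use repeatedly that two generating lists of the same length of a module over a local ring differ by an invertible matrix. If the second list ends with zero, the determinant can be taken to be $1$.

\textbf{Step 1.} Let $\hat S$ be the completion of $S$, and take a chain of links from $I\hat S$ to the unit ideal. Let $d$ exceed the number of generators and the Cohen--Macaulay type of every ideal in the chain. For the point $v_{e_1}$, both $J$ and $J'$ are the unit ideal. If one of $J(\xi),J'(\xi)$ is an ideal of the chain, we use $\SL(F)$ or $\SL(F')$ to make $f$ the regular sequence which links it to the preceding ideal. By Lemma~\ref{descent}(a), the other one is then that preceding ideal. Using the symmetry if necessary, we reach a point with $J(\xi)=I\hat S$.

\textbf{Step 2.} Let $\xi$ be any point, of type $\nu$, over a graded power series ring, such that $J=J(\xi)$ is a homogeneous proper perfect ideal of grade $c$ whose number of generators and Cohen--Macaulay type are less than $d$. Define $G(J)$, $B(J)$ and $\deg$ as for $I$. Using $\SL(F)$, make $f=0$ and make $g$ a list of homogeneous minimal generators followed by zeros. Adjoin variables $u_{ij}$ and replace $f_i$ by $\sum_ju_{ij}g_j$. The point is now regular. Give each $f_i$ and each zero entry of $g$ a new independent degree; this determines the degrees of the $u_{ij}$.

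By Lemma~\ref{descent}(a), an element of $\SL(F')$ fixing $f$ turns $g'$ into a list of homogeneous minimal generators of $((f):J)/(f)$ followed by zeros. Give these zeros new independent degrees too. None of these operations changes the level of the type. Let $D$ be the map defined by all these degrees. A vector is killed by $D$ if and only if it is supported on the positions of $G(J)\cup B(J)$ and has $\deg$ equal to zero. Lemma~\ref{descent}(c), followed by $u_{ij}=0$, yields two conclusions:
\begin{itemize}
\item[(A)] some $\nu'\in We_1$ with $\ell(\nu')=\ell(\nu)$ is supported on $G(J)\cup B(J)$ and satisfies $\deg\nu'=0$;
\item[(B)] $J=J(\xi^*)$ for a $D$-homogeneous point $\xi^*$.
\end{itemize}

\textbf{Step 3.} Apply (B) to $I\hat S$, and from now on let $\nu$ be the type of $\xi^*$. The coordinate of weight $\nu$ is a unit, so $D(\nu)=0$. Thus $\supp\nu\subset G(I)\cup B(I)$ and $\deg\nu=0$. By the uniqueness in Lemma~\ref{points}(b), the elements $x_\gamma$ attached to $\xi^*$ are homogeneous of degree $\deg\gamma$. The map $X_\gamma\mapsto x_\gamma$ carries $J_\nu=J(\xi_\nu(X))$ to $I$, so $J_\nu$ has grade at least $c$. Hence $\xi_\nu(X)$ becomes regular after an operation in $\SL(F)$. Therefore $J_\nu$ is perfect, its canonical module is generated by the $[q_j]$, and $I$ is a specialization of it.

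The coordinates of $\xi_\nu(X)$ of weight $\varepsilon$ have degree $\nu-\varepsilon$. By (\ref{positive}), the generators and the cocycles indexed outside $\supp\nu$ vanish. Since $J_\nu$ and $I$ have the same Betti numbers, $\supp\nu=G(I)\cup B(I)$, and the remaining generators and cocycles are minimal. Their degrees give (b).

\textbf{Step 4.} By Lemma~\ref{descent}(b) and Lemma~\ref{points}(b), every first order deformation of $J_\nu$ comes from a substitution $X_\gamma\mapsto X_\gamma+\epsilon a_\gamma$. So the $\partial/\partial X_\gamma$ generate $N(J_\nu)$. By (\ref{basechange}), it remains to show that they do so minimally.

Suppose not. Their degrees are distinct, so for some $\gamma$ there is a derivation $\delta$ of degree $-\gamma$ which preserves $J_\nu$ and equals $\partial/\partial X_\gamma$ at the origin. It lowers the positive grading given by $(\nu,-)$, hence it is locally nilpotent. Thus $\exp\delta$ is an automorphism of the polynomial ring which preserves $J_\nu$. For degree reasons, $(\exp\delta)(X_{\gamma'})$ has constant term $1$ for $\gamma'=\gamma$ and $0$ otherwise. So $\xi'=\xi_\nu((\exp\delta)(X))$ lies in $\exp(\mm\hat\fg)\exp(E_\gamma)v_\nu$. A computation in $\SL_2$ shows that $\xi'$ is a point of type $s_\gamma\nu$, and we have $J(\xi')=J_\nu$. Apply (A) to $\xi'$ and the $L_I$-grading. We get $\nu'$ with $\ell(\nu')=\ell(s_\gamma\nu)<\ell(\nu)$ and
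\[
0=\sum_b\nu'(b)\big((c-1)\nu+e_b\big)-\sum_g\nu'(g)(\nu-e_g)=\nu'-\nu,
\]
where we used $k(\nu')=(c-1)\ell(\nu')+1$. This contradiction proves (a).
\end{proof}

\section{The roots of the variables}\label{variables}

In this section, $I$ is a separated licci ideal of height $c$ in $n$ variables, and $\nu$ is given by Theorem~\ref{rootthm}.

\begin{Lemma}\label{basis}
The map $\deg\colon L_I\to\ZZ^n$ is bijective. The preimages $\beta_y$ of the variables $y$ are inversions of $\nu$, and no other inversion has nonnegative degree. The degree of an inversion, or of a root of level zero in $L_I$, lies in $\{-1,0,1\}^n$.
\end{Lemma}

\begin{proof}
The minimal generators of $N(I)$ of nonpositive degree are the $\partial_y$. By Theorem~\ref{rootthm}(a), there is exactly one inversion $\beta_y$ of degree $y$, and none of any other nonnegative degree. So the map of Theorem~\ref{rootthm}(b) kills all the other $X_\gamma$, and it is $L_I$-homogeneous if $y$ is given the degree $\beta_y$. Hence the vectors $\nu-e_g$ and $(c-1)\nu+e_b$ are sums of roots $\beta_y$. They generate $L_I$, so the $\beta_y$ form a basis. The last assertion follows from Lemma~\ref{sep}(a), and from the fact that generators and last shifts are squarefree.
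\end{proof}

In particular, $\nu$ is unique. We call $\beta_y$ the \emph{root of $y$}, and we write
\[
\ell_y=\ell(\beta_y)>0,\qquad h_y=(\nu,\beta_y)>0,\qquad p_{yz}=(\beta_y,\beta_z),\qquad s_y=s_{\beta_y}.
\]
Two variables $y,z$ are \emph{partners} if $\beta_z-\beta_y$ is a root of level zero, that is, if $\ell_y=\ell_z$ and $p_{yz}=1$.

\begin{Lemma}\label{gram}
Let $y\ne z$ and $\ell_y\le\ell_z$. Then $p_{yz}\ge0$ and $\ell_z\ge p_{yz}\ell_y$. Equality holds in the second inequality only for partners.
\end{Lemma}

\begin{proof}
Let $p=p_{yz}$. If $p<0$, then $\beta_z-p\beta_y$ is an inversion of nonnegative degree, contrary to Lemma~\ref{basis}. Suppose that $p\ge2$ and $\ell_z\le p\ell_y$. Then either the root $p\beta_y-\beta_z$ has level zero, or both it and $p\beta_z-\beta_y$ have positive level. In the latter case one of them is an inversion, since their sum has positive product with $\nu$. In both cases the entry $p$ contradicts Lemma~\ref{basis}.
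\end{proof}

Let $y$ be a variable which is not a generator. We say that $\delta\in L_I$ \emph{lies over} a set $U$ of variables, $y\notin U$, if $\deg\delta\in U+\ZZ y$. Two generators, or two last shifts, do not differ by a multiple of the vector $y$, because $\ell_y>0$. The minimal resolution of $I^y$ is a summand of the localized resolution of $I$. So the generators and the last shifts of $I^y$, and those of any model $\tilde I$ of $I^y$, are indexed by well defined subsets of $G(I)$ and $B(I)$. We write $\tilde g$ and $\tilde b$ for the monomials of $\tilde I$ indexed by $g$ and $b$. The model is licci and separated, and the root $\beta_t\in L_I$ of each of its variables $t$ lies over $\pi(t)$.

\begin{Lemma}\label{local}
The vector attached to any model of $I^y$ is $s_y\nu=\nu-h_y\beta_y$. The minimal generators of $N(I^y)$ have the degrees $-\deg\gamma$, $\gamma\in\Inv(s_y\nu)$, with the entry at $y$ omitted.
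\end{Lemma}

\begin{proof}
Let $\tilde\nu$ be this vector. By (\ref{basechange}), the second assertion holds with $\tilde\nu$ in place of $s_y\nu$. We have $\deg\tilde\nu\in\ZZ y$, so $\tilde\nu=\nu-j\beta_y$ for some $j$. From $(\tilde\nu,\tilde\nu)=1$ we get $j=0$ or $j=h_y$. If $j=0$, then $\beta_y$ gives a generator of $N(I^y)$ of degree zero, contrary to Lemma~\ref{sep}(a).
\end{proof}

The next lemma compares different models.

\begin{Lemma}\label{compare}
Let $U$ be a nonempty set of variables other than $y$.
\begin{itemize}
\item[(a)] In some model of $I^y$, every element of $\Inv(s_y\nu)$ over $U$ is the root of a variable.
\item[(b)] If an element of $\Inv(s_y\nu)$ lies over a single variable $v$, then every model has a variable $t$ with $\pi(t)=v$.
\item[(c)] Suppose that one model has exactly one variable $t$ with $\pi(t)\subset U$, and let $\gamma$ be its root. Suppose that another model has two such variables with roots $\gamma$ and $\gamma'$, where $(\gamma,\gamma')=1$. Then $\ell(\gamma')\le\ell(\gamma)$ and $(s_y\nu,\gamma')\le(s_y\nu,\gamma)$.
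\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{sep}(b) and~\ref{local}. For a squarefree monomial ideal $J$, let $\mu(J)$ be the minimal number of generators of $N(J)$. An element of $N(J)$ of degree $-v$ is killed by $v$. So if $N(J)$ has a minimal generator of degree $-v$, then $\mu(J^U)<\mu(J)$ whenever $v\in U$. Moreover, for $J=I^y$ and any model $\tilde I$, formula (\ref{basechange}) gives $\mu(J^U)=\mu(\tilde I^{\,T})$, where $T=\{t:\pi(t)\subset U\}$. These two remarks prove (b).

Suppose that (c) fails. Then $\gamma'-\gamma$ or $\gamma'$ belongs to $\Inv(s_\gamma s_y\nu)$. In particular $s_\gamma s_y\nu$ is not of the form $e_g$, so a variable with root $\gamma$ is not a generator. Lemma~\ref{local}, applied to the first model, gives $\mu(J^U)=|\Inv(s_\gamma s_y\nu)|$. Let $t,t'$ be the two variables of the second model $\tilde I$. Then $N(\tilde I^{\,t})$ has the same number of generators, and one of them has degree $-t'$. Hence $\mu(J^U)<|\Inv(s_\gamma s_y\nu)|$, a contradiction.
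\end{proof}

We call a variable $y$ \emph{bad} if it is not a generator, $\ell_y\ge2$, and $\ell_z\ge p_{yz}\ell_y$ for all $z\ne y$. For the rest of this section we fix a bad variable $y$. Let $\beta=\beta_y$ and $m=\ell_y$, and let $Z$ be the set of partners of $y$. For $v\ne y$ put
\[
\gamma_v=s_y\beta_v=\beta_v-p_{yv}\beta .
\]
Then $(s_y\nu,\gamma_v)=h_v>0$. If $v\in Z$, then $\gamma_v$ has level zero. Otherwise $\gamma_v\in\Inv(s_y\nu)$, by Lemma~\ref{gram}. The root $\beta$ and the $\gamma_v$ form a basis of $L_I$. We have $\nu-e_g=\sum_{v\in g}\beta_v$ and $(c-1)\nu+e_b=\sum_{v\in b}\beta_v$. Applying $s_y$, we obtain
\begin{align}
s_y\nu-e_g&=\eta(g)\beta+\sum_{v\in g\setminus y}\gamma_v,&\eta(g)&=m-\beta(g)-[y\in g],\label{eqg}\\
(c-1)s_y\nu+e_b&=\eta(b)\beta+\sum_{v\in b\setminus y}\gamma_v,&\eta(b)&=m+\beta(b)-[y\in b].\label{eqb}
\end{align}
Here a bracket is $1$ or $0$ according as the statement inside is true or false.

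\begin{Lemma}\label{survive}
We have $\supp s_y\nu=\supp\nu$. For $z\in Z$ we have $\gamma_z=e_{b'}-e_b$, where $b$ and $b'=bz/y$ are last shifts.
\end{Lemma}

\begin{proof}
Suppose that $(s_y\nu)(u)=0$ for some $u\in\supp\nu$. Then $a=\beta(u)\ge1$. By (\ref{positive}), $\gamma_v(u)=0$ for $v\notin Z$. For $z\in Z$ we have $\gamma_z(u)\in\{0,-1\}$, because $(s_y\nu,\gamma_z)>0$. Let $Z_u=\{z\in Z:\gamma_z(u)=-1\}$.

If $u$ is a last shift, then $uz/y$ is a last shift for $z\in Z_u$, so $z\notin u$. The coordinate $u$ of (\ref{eqb}), for $b=u$, gives $1=a\,\eta(u)\ge m$, a contradiction.

If $u$ is a generator, then $uy/z$ is a generator for $z\in Z_u$, so $z\in u$. Choose a last shift $b$ divisible by $u$. The coordinate $u$ of (\ref{eqg}) and (\ref{eqb}) gives
\[
|Z_u|=1+a\,\eta(u)=a\,\eta(b).
\]
Hence $a=1$. As $\eta(b)\ge m-1>0$, the set $Z_u$ is nonempty. So $y\notin u$ and $|Z_u|=m\ge2$. Thus $y$ and two elements of $Z_u$ are three variables $v,v',v''$ such that $wvv'$, $wvv''$, $wv'v''$ are generators, for some monomial $w$. They are pairwise partners, and we label them so that $h_v\ge h_{v'}$.

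The ideal $I^v$ has the minimal generators $wv'$ and $wv''$. If $\partial_{v'}$ were in $\mm N(I^v)$, some $\psi$ of degree $-v'-q$, with $q$ a variable, would have $\psi(wv')\ne0$. Then $q\in w$ and $\psi(wv'')=0$, whence $wv''/q\in I^v$, which is false. By Lemma~\ref{local}, some $\beta_{v'}+j\beta_v$ is therefore an inversion of $s_v\nu$. Since it has norm $2$, we have $j\in\{-1,0\}$. But $\beta_{v'}-\beta_v$ has level zero, and $(s_v\nu,\beta_{v'})=h_{v'}-h_v\le0$. This proves the first assertion.

Finally, if $\gamma_z=e_{g'}-e_g$ for generators $g,g'$, then $g'=gy/z$. So $g$ is not a minimal generator of $I^y$, contrary to what we have just proved.
\end{proof}

\begin{Lemma}\label{count}
Let $\tilde I$ be any model of $I^y$. It has $n$ variables.
\begin{itemize}
\item[(a)] For $v\notin Z\cup\{y\}$, the model has a variable $t_v$ with root $\gamma_v$. If it has a second variable mapping to $v$, then the root of that variable is $\beta_v$, and $p_{yv}=(\gamma_v,\beta_v)=1$.
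\item[(b)] Call the variables other than the $t_v$ \emph{new}. For a new variable $t$, write $\beta_t=\eta_t\beta+\sum_{v\in\pi(t)}\gamma_v$. Then $1\le\eta_t\le|\pi(t)\cap Z|$, with at most one exception $t^*$. For this exception, $\eta_{t^*}=1$ and $\pi(t^*)\cap Z=\emptyset$.
\item[(c)] For every last shift $b$,
\begin{equation}\label{ineq}
m+\beta(b)-[y\in b]\le1+|b\cap Z|.
\end{equation}
If equality holds, then $t^*$ exists and divides $\tilde b$, and $\eta_t=|\pi(t)\cap Z|$ for the other new variables $t\in\tilde b$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemmas~\ref{basis} and~\ref{survive}, the roots of the variables of $\tilde I$ form a basis of $L_I$.

(a) The only roots over $v$ are $\gamma_v$ and $\beta_v$, as one sees by computing the norm of $\gamma_v+j\beta$. If they are distinct and both are roots of variables of a model, then $(\gamma_v,\beta_v)=2-p_{yv}^2\ge0$ by Lemma~\ref{gram}, so $p_{yv}=1$. By Lemma~\ref{compare}(b), $\tilde I$ has a variable mapping to $v$. Suppose that $\gamma_v$ does not occur in $\tilde I$. Then $\beta_v$ does, and by Lemma~\ref{compare}(a) both occur in another model. As $(s_y\nu,\gamma_v)=h_v>h_v-h_y=(s_y\nu,\beta_v)$, this contradicts Lemma~\ref{compare}(c).

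(b) We have $s_y\beta_t=\sum_{v\in\pi(t)}\beta_v-\eta_t\beta$. If $\eta_t\le0$, its norm is at least $2|\pi(t)|+2\eta_t^2$, by Lemma~\ref{gram}. Then $\beta_t=\gamma_v$ for some $v$, and $t$ is not new. So $\eta_t\ge1$. Suppose that $\eta_t>|\pi(t)\cap Z|$, and express both sides of
\[
\eta_t\beta=\beta_t-\sum_{v\in\pi(t)\setminus Z}\gamma_v-\sum_{z\in\pi(t)\cap Z}\gamma_z
\]
in the basis given by $\tilde I$. By Lemma~\ref{basis}, the coefficients of each $\gamma_z$ are $0$ or $\pm1$. Hence $\beta$ is an integral combination of $\beta_t$ and the $\gamma_v$ with $v\in\pi(t)\setminus Z$. This forces $\eta_t=1$, so $\pi(t)\cap Z=\emptyset$. The displayed equation then shows that $t$ is the only new variable which occurs in the expansion of $\beta$. So $t$ is unique.

(c) By (\ref{eqb}), $\eta(b)$ is the sum of the $\eta_t$ over the new variables $t\in\tilde b$. The sets $\pi(t)$, $t\in\tilde b$, are pairwise disjoint subsets of $b$, because $b$ is squarefree. Now apply (b).
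\end{proof}

\section{Licci monomial ideals}\label{classif}

The following proposition is the key step of the classification.

\begin{Proposition}\label{one}
A separated licci ideal of height $c\ge2$ has a variable $y$ with $\ell_y=1$.
\end{Proposition}

\begin{proof}
Let $m$ be the least of the numbers $\ell_y$, and suppose that $m\ge2$. For every generator $g$ we have $\sum_{v\in g}\ell_v=\ell(\nu)$. So if a variable of level $m$ is a generator, then $I$ is generated by variables, and in that case $\ell(\nu)=1$. Thus all variables of level $m$ are bad, by Lemma~\ref{gram}. Join two of them when they are partners, and let $Y$ be a connected component of this graph. Whenever $y\in Y$ is fixed, we use the notation of Section~\ref{variables}.

\textbf{Step 1.} \emph{Equality holds in \eqref{ineq} whenever $y\in Y$ and $\beta_y(b)>0$.}

By Lemma~\ref{survive}, the roots $\beta_y$, $y\in Y$, have the same coordinates on $G(I)$. They are linearly independent and have the same level, so their restrictions to $B(I)$ are linearly independent. Hence the union $B_0$ of the supports of these restrictions has at least $|Y|$ elements.

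For $b\in B_0$, let $Y_b=\{y\in Y:\beta_y(b)>0\}$, and take $y\in Y_b$. If $z\in b\cap Z$, then $\gamma_z(b)\ge0$ by Lemma~\ref{survive}, so $z\in Y_b$. By (\ref{ineq}),
\[
|Y_b|\ge1+|b\cap Z|\ge m+\beta_y(b)-[y\in b]\ge m .
\]
Therefore
\[
m|Y|=\sum_{y\in Y}\sum_{b\in B_0}\beta_y(b)\ge\sum_{b\in B_0}|Y_b|\ge m|B_0|\ge m|Y|,
\]
and equality holds everywhere. In particular, all $\beta_y(b)$ are $0$ or $1$, we have $|Y_b|=m$, and $b\cap Z=Y_b\setminus\{y\}$ for every $y\in Y_b$. So any two elements of $Y_b$ are partners.

\textbf{Step 2.} \emph{Let $y\in Y$. In every model of $I^y$, the new variables are $t^*$ and one variable $t_z$ for each $z\in Z$, with $\pi(t_z)\cap Z=\{z\}$.}

Let $z\in Z$. As $m\ge2$, there is $b$ with $y,z\in Y_b$. By Step 1 and Lemma~\ref{count}(c), $t^*$ exists. Let $t\in\tilde b$ be the variable with $z\in\pi(t)$. Then $\eta_t=|\pi(t)\cap Z|$, and the elements of $\pi(t)\cap Z$ are pairwise partners. For each of them, say $z'$, we get
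\[
(\beta_t,\gamma_{z'})\ge-\eta_t+2+(\eta_t-1)=1 .
\]
For $v\in\pi(t)\setminus Z$ we have $(\beta_t,\gamma_v)\ge0$, by Lemma~\ref{gram} for the model. Hence
\[
2=(\beta_t,\beta_t)\ge\eta_t(\beta_t,\beta)+\eta_t .
\]
If $\eta_t\ge2$, then $(\beta_t,\beta)\le0$, so $s_y\beta_t\in\Inv(\nu)$. Its degree has the entry $-\eta_t$ at $y$, contrary to Lemma~\ref{basis}. So $\eta_t=1$, and we put $t_z=t$. Together with $t^*$ and the $t_v$, we have now found $n$ variables, so there are no others.

\textbf{Step 3.} \emph{The set $Y$ has $m+1$ elements, which are pairwise partners.}

Choose $y\in Y$ with $h_y$ minimal. Suppose that $p_{zz'}=0$ for some $z,z'\in Z$. Then $\beta_z+\beta_{z'}-\beta=-s_{z'}s_z\beta$ is a root of level $m$, and its product with $s_y\nu$ is $h_z+h_{z'}-h_y>0$. By Lemma~\ref{compare}(a), some model has a variable mapping to $zz'$, contrary to Step 2. So $(\gamma_z,\gamma_{z'})=1$ for all distinct $z,z'\in Z$, by Lemma~\ref{gram}.

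Write $\gamma_z=e_{b'_z}-e_{b_z}$. Then all the $b_z$ coincide or all the $b'_z$ coincide. By Step 1, for each $z\in Z$ exactly $m-1$ elements $z'\in Z$ satisfy $b_{z'}\ne b_z$, namely those in $Y_{b_z}$. So the $b'_z$ are equal to one last shift $b_y$, the $b_z$ are distinct, and $|Z|=m$. The variables in $Z\cup\{y\}$ fill the sets $Y_b$ for all these $m+1$ last shifts, so they have no further partners. Thus $Y=Z\cup\{y\}$. For $w,w'\in Y$, the conditions
\[
w\ne w',\qquad w\in b_{w'},\qquad \beta_w(b_{w'})=1
\]
are equivalent. We distinguish two cases.

\emph{Case 1.} Suppose that $h_z>h_y$ for some $z\in Z$. Then $\beta_z\in\Inv(s_y\nu)$, and we choose a model $\tilde I$ in which $t_z$ has the root $\beta_z$. For $v\notin Y$ we have
\[
\ell(\gamma_v)-m\,(\gamma_v,\beta_z)=\ell_v-m\,p_{zv}>0 .
\]
The new variables have level at least $m$, and $t^*$ has level greater than $m$. The variable $t_z$ is not a generator, since it does not divide $\tilde b_z$. By Lemma~\ref{gram}, $t_z$ is therefore a bad variable of $\tilde I$, and its partners are among the $t_{z'}$. Take $z'\in Z\setminus\{z\}$. At most $m-2$ partners of $t_z$ divide $\tilde b_{z'}$. So the inequality (\ref{ineq}) for $\tilde I$, $t_z$ and $\tilde b_{z'}$ gives $m\le m-1$, a contradiction.

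\emph{Case 2.} Suppose that all $h_w$, $w\in Y$, are equal. For distinct $w,w'\in Y$, the root $\rho=\beta_w-\beta_{w'}$ is then orthogonal to $\nu$ and to all $e_g$. Hence
\begin{equation}\label{balance}
\sum_{v\in g}(p_{wv}-p_{w'v})=0\qquad\text{for all }g\in G(I).
\end{equation}
The terms for $v=w$ and $v=w'$ are $1$ and $-1$, and the other elements of $Y$ contribute $0$. For $v\notin Y$, the root $s_\rho\beta_v$ is an inversion, so $|p_{wv}-p_{w'v}|\le1$ by Lemma~\ref{basis}. Let
\[
Q(w,w')=\{v\notin Y:p_{wv}>p_{w'v}\}.
\]
Some generator dividing $b_w$ contains $w'$ and not $w$. So $Q(w,w')\ne\emptyset$, by (\ref{balance}).

In a model of $I^y$, any two new variables divide a common last shift: all $t_z$ divide $\tilde b_y$, and $t^*,t_z$ divide $\tilde b_{z'}$ for $z'\in Z\setminus\{z\}$. So the images of the new variables are pairwise coprime.

\textbf{Claim.} If $v\in Q(y,z)$, then $\pi(t_z)=zv$ in every model of $I^y$.

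Indeed, $(\gamma_v,\beta_z)=-1$, so $\gamma'=\gamma_v+\beta_z$ is a root. It is an inversion of $s_y\nu$ over $\{z,v\}$. By Lemma~\ref{compare}(a), it is the root of $t_z$ in some model. In that model $t_v$ is the only variable mapping to $v$, by coprimality. By Lemmas~\ref{count}(a) and~\ref{compare}(c), the same is true in every model. No variable maps to $z$, since neither $\beta_z$ nor $\gamma_z$ is an inversion of $s_y\nu$. So in a model with $\pi(t_z)\ne zv$, the variable $t_v$ would be the only one with image contained in $\{z,v\}$. As $(\gamma_v,\gamma')=1$ and $\ell(\gamma')>\ell(\gamma_v)$, this contradicts Lemma~\ref{compare}(c), and the claim is proved.

In the present case any element of $Y$ can play the role of $y$. So the claim shows that every $Q(w,w')$ has exactly one element. Take distinct $z,z'\in Z$, with $Q(y,z)=\{q\}$ and $Q(y,z')=\{q'\}$. Then $q\ne q'$ by coprimality. Hence $p_{z'q}\ge p_{yq}>p_{zq}$, so $Q(z',z)=\{q\}$. Similarly $Q(z,z')=\{q'\}$. Now (\ref{balance}) for $z,z'$ reads
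\[
[q\in g]-[z\in g]=[q'\in g]-[z'\in g]\qquad\text{for all }g\in G(I).
\]
In a model $\tilde I$ of $I^y$, only $t_q$ and $t_z$ have images containing $q$, and only $t_z$ has an image containing $z$. So the left side is $[t_q\in\tilde g]$, and likewise the right side is $[t_{q'}\in\tilde g]$. Thus $t_q$ and $t_{q'}$ divide the same generators. Dividing these generators by $t_qt_{q'}$, and sending the others to zero, defines a nonzero element of $N(\tilde I)$ of degree $-t_q-t_{q'}$. This is impossible, because $\tilde I$ is separated.
\end{proof}

We are ready for the main theorem. The field is now arbitrary.

\begin{Theorem}\label{main}
Let $K$ be a field and $I\subset K[x_1,\dots,x_n]$ a squarefree monomial ideal of height $c\ge1$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $I$ is licci.
\item[(ii)] Some sequence of $c$-reductions leads from $I$ to the unit ideal.
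\item[(iii)] Every maximal sequence of $c$-reductions of $I$ ends with the unit ideal.
\end{itemize}
\end{Theorem}

\begin{proof}
The implication (iii) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (i) follows from Lemma~\ref{double}. By the same lemma, (i) $\Rightarrow$ (iii) follows once we show that every licci squarefree monomial ideal $I$ of height $c$ has a $c$-reduction. This is obvious for $c=1$, where $I$ is principal.

Let $c\ge2$. By Lemma~\ref{field}, we may assume that $K=\CC$. Let $\tilde I$ be a model of $I$. By Proposition~\ref{one}, it has a variable $y$ whose root has level one. The coordinates of this root are nonnegative and its norm is $2$, so it has the form $e_{g_1}+\dots+e_{g_{c-1}}+e_b$. The equation $\deg\beta_y=y$ says that $\tilde b=y\,\tilde g_1\cdots\tilde g_{c-1}$. Applying $\pi$, we see that the last shift $b$ of $I$ is a proper multiple of $g_1\cdots g_{c-1}$. Lemma~\ref{shift} completes the proof.
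\end{proof}

The criterion is easy to apply. Given $c-1$ pairwise coprime generators $C$, join two of the other generators if their least common multiple is not in $(C)$. A reduction with this $C$ exists if and only if the generators in some connected component have a common variable which does not occur in $C$. By (iii), no choice ever has to be undone, and there are at most $n\,|G(I)|$ steps. This gives the following.

\begin{Corollary}
Whether a squarefree monomial ideal is licci does not depend on the field. For fixed height, it can be decided in time polynomial in the numbers of variables and generators.
\end{Corollary}

We also obtain a multigraded form of the inequality of Huneke and Ulrich.

\begin{Corollary}
Let $I\subset S$ be a licci squarefree monomial ideal of height $c$. Then $I$ has $c-1$ pairwise coprime minimal generators $g_1,\dots,g_{c-1}$ whose product properly divides a last shift. In particular, $\reg(S/I)\ge\sum_{i=1}^{c-1}(|g_i|-1)$.
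\end{Corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{shift}, and use $\reg(S/I)\ge|b|-c$ for $b\in B(I)$.
\end{proof}

Finally, we pass to monomial ideals which need not be squarefree.

\begin{Corollary}\label{polar}
Let $K$ be infinite. A monomial ideal of height $c$ is licci if and only if some sequence of $c$-reductions leads from its polarization to the unit ideal.
\end{Corollary}

\begin{proof}
A monomial ideal is obtained from its polarization by factoring out a regular sequence. In Gorenstein local rings with infinite residue field, an ideal is licci if and only if such a deformation of it is licci \cite{Ul}. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
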